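\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Twisted Szemer\'edi theorems via polynomial walks}
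\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma\le \GL_d(\bZ)$, $d\ge2$, be generated by unipotents and irreducible on $\bQ^d$. We determine the finite sets $F\subset\bZ^d$ with the following property: for each $B\subset\bZ^d$ of positive density there is $k\ge1$ such that, for every multiple $n$ of $k$, a single element of $\Gamma$ moves $nF$ into a translate of $B$. The only obstructions are identities between $\Gamma$-invariant polynomials. For $\Gamma=\SL_d(\bZ)$ every $F$ has this property, and $k$ depends only on $B$ and $|F|$; this was previously known for simplices. For the orthogonal group of an isotropic form in at least three variables, the property holds exactly when $F$ is spherical. We deduce these results from a multiple recurrence theorem for polynomials with non-zero constant terms. It also applies to non-linear actions, and it contains the twisted patterns theorem of Bulinski and Fish, in which each point is moved by its own element of $\Gamma$.
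\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
We call a set $B\subset\bZ^d$ \emph{dense} if its upper Banach density
\[
d^*(B)=\lim_{M\to\infty}\ \sup_{x\in\bZ^d}\frac{|B\cap(x+[1,M]^d)|}{M^d}
\]
is positive. By the multidimensional Szemer\'edi theorem of Furstenberg and Katznelson \cite{FK}, a dense set contains a translate of some dilate $nF$ of any finite set $F$. The factor $n$ cannot be prescribed, and Bohr sets show that the admissible factors need not include all positive multiples of any integer. One may hope to regain control of $n$ by allowing a group to act on $F$. The model is a theorem of Magyar \cite{Mag}: for $d\ge5$, the squared distances in a dense subset of $\bZ^d$ include all large multiples of some integer.

For $\Gamma\le\GL_d(\bZ)$, a \emph{$\Gamma$-copy} of $F$ is a set $b+\gamma F$ with $b\in\bZ^d$ and $\gamma\in\Gamma$. This paper asks which $F$ have $\Gamma$-copies in every dense set at all sufficiently divisible scales.

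\subsection{Earlier work}
Twisted recurrence was introduced by Bj\"orklund and Fish \cite{BjF} and extended to several vectors by Bj\"orklund and Bulinski \cite{BB}, using the Benoist--Quint theory of random walks. Bulinski and Fish replaced the random walks by polynomial ones, and proved the following theorem together with a version for non-linear actions.

\begin{thm}[Bulinski--Fish \cite{BF}]\label{thm:BF}
Suppose that $\Gamma\le\GL_d(\bZ)$, $d\ge2$, is irreducible on $\bR^d$ and has finitely many unipotent generators. Given a dense set $B$ and $m\ge1$, there is $k\ge1$ such that any $v_1,\dots,v_m\in k\bZ^d$ admit $\gamma_1,\dots,\gamma_m\in\Gamma$ and $b\in B$ with $b+\gamma_iv_i\in B$ for all $i$.
\end{thm}

Bounds on $k$ for certain orbits are given in \cite{BF2}. Since the $\gamma_i$ are unrelated, Theorem~\ref{thm:BF} says nothing about the shape of the configuration that it finds. To our knowledge, the strongest earlier result with a single group element is the following, which builds on \cite{BjF2}.

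\begin{thm}[Bj\"orklund--Cullman--Fish \cite{BCF}]\label{thm:BCF}
For every dense $B\subset\bZ^d$ there is $k\ge1$ such that $B$ contains an $\SL_d(\bZ)$-copy of $\{0,v_1,\dots,v_d\}$ whenever $v_1,\dots,v_d\in k\bZ^d$ are linearly independent.
\end{thm}

Cullman and Skinner \cite{CS} have since given a quantitative variant. Both proofs are spectral and use the linear independence of the $v_i$ in an essential way. They do not apply to three collinear points or to a parallelogram.

\subsection{Arbitrary configurations}
Polynomials have rational coefficients unless we say otherwise. Our first result removes the restriction to simplices and identifies the groups for which this is possible.

\begin{thm}\label{thm:all}
Let $\Gamma\le\GL_d(\bZ)$, $d\ge2$, be generated by unipotents and irreducible on $\bQ^d$. The following are equivalent.
\begin{enumerate}
\item For every dense $B\subset\bZ^d$ and every $m\ge1$ there is $k\ge1$ such that $B$ contains a $\Gamma$-copy of every set $F\subset k\bZ^d$ with $|F|=m+1$.
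\item Every $\Gamma$-invariant polynomial on $\bQ^d$ is constant.
\end{enumerate}
\end{thm}

\begin{eg}
Condition (2) holds for $\SL_d(\bZ)$ and $\operatorname{Sp}_{2n}(\bZ)$, whose Zariski closures are transitive on non-zero vectors. Conclusion (1) also holds for any Zariski dense subgroup of one of these groups that contains a non-trivial unipotent, since its unipotents generate a Zariski dense subgroup. This includes groups of infinite index.
\end{eg}

\begin{remark}
Already for $\SL_d(\bZ)$, the integer $k$ must depend on $m$. Indeed, the set of primitive vectors contains no copy of $k\{0,\dots,p-1\}^d$ when $p$ is a prime not dividing $k$. Nor can $k$ be bounded in terms of $m$ and $d^*(B)$ alone; see \cite[Example 1.2]{CS}.
\end{remark}

When $\Gamma$ has invariants, the answer depends on the configuration. The next theorem gives it in every case.

\begin{thm}\label{thm:class}
Let $\Gamma\le\GL_d(\bZ)$, $d\ge2$, be generated by unipotents and irreducible on $\bQ^d$. Let $F=\{v_0,\dots,v_m\}\subset\bZ^d$ have $m+1\ge2$ elements. The following are equivalent.
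\begin{enumerate}
\item For every dense $B\subset\bZ^d$ there is $k\ge1$ such that $B$ contains a $\Gamma$-copy of $nF$ for all positive multiples $n$ of $k$.
\item There are no $\Gamma$-invariant polynomials $Q_0,\dots,Q_m$, homogeneous of a common degree, with
\[
\sum_{i=0}^mQ_i(x)=0\quad\text{and}\quad\sum_{i=0}^mQ_i(x+v_i)=1\qquad\text{for all }x.
\]
\end{enumerate}
\end{thm}

For orthogonal groups the criterion is geometric. Given a quadratic form $q$, call $F$ \emph{spherical} if $v\mapsto q(v-z)$ is constant on $F$ for some $z\in\bQ^d$.

\begin{thm}\label{thm:sphere}
Let $q$ be a non-degenerate integral quadratic form in $d\ge3$ variables with a non-trivial rational zero.
\begin{enumerate}
\item For every dense $B\subset\bZ^d$ and every $m\ge1$ there is $k\ge1$ such that $B$ contains an $\SO(q)(\bZ)$-copy of every spherical set $F\subset k\bZ^d$ with $|F|=m+1$.
\item If a finite set $F\subset\bZ^d$ is not spherical, then there is a dense set $B$ such that every $k\ge1$ has a positive multiple $n$ for which $B$ contains no image of $nF$ under an affine isometry of $(\bR^d,q)$.
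\end{enumerate}
\end{thm}

By Meyer's theorem this covers every non-degenerate indefinite form in at least five variables. Part (2) is the classical obstruction of Erd\H{o}s et al.\ \cite{EG}, Bourgain \cite{Bou} and Graham \cite{Gra}. Part (1) is an indefinite lattice analogue of the question, raised in \cite{LM} for dense subsets of Euclidean space, of whether this is the only obstruction. Finite field analogues in large dimension are due to Lyall, Magyar and Parshall \cite{LMP} for four points and to Sun \cite{Sun} in general. In Theorem~\ref{thm:sphere} the dimension does not have to grow with $F$.

\subsection{Non-linear actions}
Let $\Gamma$ be a semigroup of maps $\bZ^d\to\bZ^d$. Following \cite{BF}, a \emph{polynomial walk} in $\Gamma$ is a map $S:\bZ_{\ge0}\to\Gamma$ such that $S(0)$ is the identity and $S(n)x$ is polynomial in $(n,x)$. We allow rational coefficients, so that the powers of any unipotent integer matrix form a polynomial walk. A subset of $\bQ^d$ is \emph{hyperplane-fleeing} if it lies in no proper affine subspace.

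\begin{mydef}
Let $\Omega$ be a non-empty set of tuples $w=(w_0,\dots,w_m)\in(\bZ^d)^{m+1}$.
\begin{enumerate}
\item $\Omega$ is \emph{separated} if $\{w_i-w_j: w\in\Omega\}$ is hyperplane-fleeing whenever $i\ne j$.
\item A tuple $Q=(Q_0,\dots,Q_m)$ of polynomials on $\bQ^d$ is \emph{balanced} if $\sum_iQ_i=0$. A balanced tuple \emph{obstructs} $\Omega$ if there is a constant $\kappa\ne0$ with
\[
\sum_{i=0}^mQ_i(x+w_i)=\kappa\qquad\text{for all }x\in\bQ^d\text{ and }w\in\Omega.
\]
\end{enumerate}
We apply these terms to a polynomial map through its image.
\end{mydef}

Both notions depend only on the Zariski closure of $\Omega$. Every obstruction produces a dense set, defined by irrational polynomial phases, which contains no translate of a member of $\Omega$ (Lemma~\ref{lem:avoid}). Our main combinatorial result says that, apart from congruences, there is no other way to avoid a separated orbit. Moreover, only finitely many obstructions matter for a given set. We let $\Gamma$ act diagonally on tuples.

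\begin{thm}\label{thm:nonlinear}
Let $\Gamma$ be a semigroup of maps $\bZ^d\to\bZ^d$ generated by the values of finitely many polynomial walks. Let $B\subset\bZ^d$ be dense and let $m\ge1$. There exist $k\ge1$ and a finite set $\cQ$ of balanced tuples with the following property. If $v\in(k\bZ^d)^{m+1}$ and the orbit $\Gamma v$ is separated and not obstructed by a member of $\cQ$, then there are $\gamma\in\Gamma$ and $b\in\bZ^d$ with
\[
b+\gamma v_0,\ \dots,\ b+\gamma v_m\in B.
\]
\end{thm}

Bulinski and Fish \cite{BF} showed that the polynomials $x-p(y)$ and $xy-p(z)$ take all values in some $k\bZ$ on the difference set of a dense set. We extend this from pairs to arithmetic progressions, and find the longest possible length.

\begin{thm}\label{thm:AP}
Let $p$ be an integer polynomial of degree $D\ge2$ with $p(0)=0$. Let $\Phi$ be either $x-p(y)$ on $\bZ^2$ or $xy-p(z)$ on $\bZ^3$. For every dense set $B$ there is $k\ge1$ such that, for each $R\in k\bZ$, the set $B$ contains a progression
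\[
b,\ b+w,\ \dots,\ b+(D-1)w\qquad\text{with }w\ne0\text{ and }\Phi(w)=R.
\]
The corresponding statement for progressions with $D+1$ terms is false.
\end{thm}

\subsection{Ergodic formulation}
A \emph{system} is a measure preserving action $T$ of $\bZ^d$ on a standard probability space $(X,\mu)$. We write $\bE_t$ for the limit, as $M\to\infty$, of the averages over $t\in[1,M]^L$. All the results above come from the following theorem.

\begin{thm}\label{thm:main}
For all $d,m,L,K\ge1$ and $\delta>0$ there is $c>0$ with the following property. For every system and every $B\subset X$ with $\mu(B)\ge\delta$, there exist $k\ge1$ and a finite set $\cQ$ of balanced tuples such that
\[
\bE_t\ \mu\big(T^{-P_0(t)}B\cap\dots\cap T^{-P_m(t)}B\big)\ge c
\]
for every separated polynomial map $P=(P_0,\dots,P_m):\bZ^L\to(k\bZ^d)^{m+1}$ of degree at most $K$ that is not obstructed by a member of $\cQ$.
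\end{thm}

The limit exists by \cite{Wal,ZK}. The point of the theorem is that $P$ need not vanish anywhere, even modulo large integers. It contains Theorem~\ref{thm:BF} and its non-linear version (Remark~\ref{rem:BF}), though not the explicit bound $\mu(B)^{m+1}-\epsilon$ which \cite{BF} obtains for unrelated $\gamma_i$. For $d=1$ it contains the intersective polynomial Szemer\'edi theorem of Bergelson, Leibman and Lesigne \cite{BLL} (Remark~\ref{rem:BLL}).

Section~\ref{sec:walks} parametrizes orbits by polynomials. Section~\ref{sec:char} reduces Theorem~\ref{thm:main} to nilsystems. Host--Kra theory was brought to bear on $\SL_d(\bZ)$-orbits of configurations by Fr\k{a}czyk and Machado \cite{FM}, in their classification of affinely invariant random subsets of $\bZ^d$. Section~\ref{sec:nil} contains the main new step. There we remove the rational part of a nilsequence so thoroughly that any failure of equidistribution becomes a polynomial identity. That such identities govern polynomial progressions is a familiar theme; see for instance \cite{Kuc}.

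Two questions remain open. We do not know whether separation can be dropped from Theorem~\ref{thm:main}. That would imply the intersective polynomial Szemer\'edi theorem for arbitrary commuting transformations, on which see \cite{FS} for recent progress. We also do not treat groups without unipotents, such as the orthogonal groups of anisotropic forms.

\section{Polynomial walks and their obstructions}\label{sec:walks}

The construction in \cite[Section 2]{BF} gives a walk that escapes from hyperplanes. The same words escape from all subvarieties, and their length can be bounded independently of the starting point.

\begin{lemma}\label{lem:walk}
Let $\Gamma$ be as in Theorem~\ref{thm:nonlinear} and let $m\ge0$. There are $L,K\ge1$ such that, for all $k\ge1$ and $v\in(k\bZ^d)^{m+1}$, there is a polynomial map $P:\bZ^L\to(k\bZ^d)^{m+1}$ of degree at most $K$ for which $P(\bZ_{>0}^L)$ is a Zariski dense subset of $\Gamma v$.
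\end{lemma}

\begin{proof}
Let $S_1,\dots,S_r$ be the generating walks, with indices read modulo $r$. Let $Z_n\subset\bC^{d(m+1)}$ be the Zariski closure of the image of
\[
(t_1,\dots,t_n)\mapsto S_n(t_n)\cdots S_1(t_1)v,
\]
and let $Z_0=\{v\}$. These varieties are irreducible, and they increase with $n$ because $S_j(0)$ is the identity. If $Z_{n+r}=Z_n$, then every $S_j(t)$ maps $Z_n$ into itself, so $Z_n\supset\Gamma v$. Otherwise $\dim Z_{n+r}>\dim Z_n$. Hence $Z_L\supset\Gamma v$ for $L=rd(m+1)$.

Let $e$ be a common denominator for the coefficients of the walks. Since $S_j(n)x-x$ is divisible by $n$ as a polynomial, $S_j(ekn)x-x$ has coefficients in $k\bZ$. So we may take $P(t)=S_L(ekt_L)\cdots S_1(ekt_1)v$, whose degree is bounded independently of $k$ and $v$.
\end{proof}

Next we show that obstructions do obstruct. We write $\|\cdot\|_{\bR/\bZ}$ for the distance to the nearest integer.

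\begin{lemma}\label{lem:avoid}
Let $Q$ be a balanced tuple and let $\alpha$ be irrational. There is a dense set $B\subset\bZ^d$ such that
\[
\Big\|\alpha\sum_{i=0}^mQ_i(z_i)\Big\|_{\bR/\bZ}<\frac14\qquad\text{for all }z_0,\dots,z_m\in B.
\]
\end{lemma}

\begin{proof}
By Weyl's theorem, the points $\big(\alpha(Q_i(x)-Q_i(0))\big)_{i=0}^m$, $x\in\bZ^d$, are equidistributed in a subtorus of $(\bR/\bZ)^{m+1}$. So the set $B$ of those $x$ for which every coordinate is at distance less than $1/(4m+4)$ from $0$ is dense. It has the required property because $\sum_iQ_i(0)=0$.
\end{proof}

For linear actions, it is enough to look for obstructions among the invariants.

\begin{lemma}\label{lem:inv}
Let $\Gamma\le\GL_d(\bZ)$ be irreducible on $\bQ^d$, and let $v\in(\bZ^d)^{m+1}$.
\begin{enumerate}
\item If $\Gamma v$ is obstructed, then it is obstructed by a tuple of $\Gamma$-invariant polynomials.
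\item If one balanced tuple obstructs $\Gamma(nv)$ for infinitely many integers $n$, then $\Gamma v$ is obstructed by a tuple of $\Gamma$-invariant polynomials that are homogeneous of a common degree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $a$, and let $E$ be the space of balanced tuples of degree at most $a$ for which $\sum_iQ_i(x+\gamma v_i)$ is a constant $\kappa(Q)$ independent of $x$ and $\gamma$. Linear substitution by $\Gamma$ preserves $E$ and the linear form $\kappa$. In characteristic zero, tensor products of completely reducible representations are completely reducible \cite{Che}, so $E$ is completely reducible. If $\kappa\ne0$, then $\ker\kappa$ has a $\Gamma$-stable complementary line. As $\kappa$ is invariant and injective on this line, $\Gamma$ fixes the line pointwise. This proves (1). The same argument works within the tuples that are homogeneous of degree $a$.

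(2) Let $Q$ be the given tuple and put $\kappa(n)=\sum_iQ_i(nv_i)$, a non-zero polynomial in $n$. For each $\gamma$, the identity $\sum_iQ_i(x+n\gamma v_i)=\kappa(n)$ holds for infinitely many $n$, and hence as an identity of polynomials in $(x,n)$. Choose $a$ such that $n^a$ occurs in $\kappa(n)$. Take the homogeneous parts of degree $a$ in $(x,n)$ and set $n=1$. This shows that the degree $a$ parts of the $Q_i$ obstruct $\Gamma v$, and the argument for (1) makes them invariant.
\end{proof}

\section{Characteristic factors for separated polynomials}\label{sec:char}

In this section $P:\bZ^L\to(\bZ^d)^{m+1}$ is a separated polynomial map of degree at most $K$. For bounded real functions on a system we put
\[
A(f_0,\dots,f_m)=\bE_t\int\prod_{i=0}^mT^{P_i(t)}f_i\,d\mu .
\]
Averages of products of polynomial translates converge in $L^2$ \cite{Wal,ZK}, and we use this without further comment.

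For a subgroup $H$ of $V=\bZ^d$, let $\cI(H)$ be the $\sigma$-algebra of $H$-invariant sets. Let $X\times_HX$ be the relatively independent square of $X$ over $\cI(H)$, with the diagonal action. The \emph{box seminorms} attached to finite lists of subgroups are defined by
\[
\|f\|_{(H)}=\|\bE(f\mid\cI(H))\|_2,\qquad \|f\|_{(H,\bfH)}=\|f\otimes f\|_{\bfH}^{1/2},
\]
where the last seminorm is computed in $X\times_HX$. We write $V^s$ for the list consisting of $s$ copies of $V$. The following properties are standard \cite{Host,TZ,DFKS}.
\begin{enumerate}
\item[(S1)] $\|f\|_\bfH$ does not depend on the order of the list, and $\|f\|_\bfH\le\|f\|_{(H,\bfH)}$.
\item[(S2)] There is a $T$-invariant $\sigma$-algebra $\cZ_\bfH$ such that $\|f\|_\bfH=0$ if and only if $\bE(f\mid\cZ_\bfH)=0$. We have $\cZ_{(H)}=\cI(H)$.
\item[(S3)] The projection onto $\cZ_\bfH$ commutes with pull-back by factor maps. Taking adjoints, it also commutes with conditional expectation onto a factor.
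\item[(S4)] If $W\le V$ has finite index, then $\cI(W)\subset\cZ_{V^2}$.
\end{enumerate}

\begin{prop}\label{prop:char}
There is $s=s(d,m,L,K)$ such that, in every system, $A(f_0,\dots,f_m)=0$ whenever $\|f_j\|_{V^s}=0$ for some $j$.
\end{prop}

The proof is a form of the seminorm smoothing argument of Frantzikinakis and Kuca \cite{FKu}. Closely related estimates underlie the solution of the joint ergodicity conjecture by Koutsogiannis, Kuca and Sun \cite{KKS}, and we claim no novelty for the proposition. We include a short derivation from the following result, which sees only the leading coefficients.

\begin{thm}[Donoso--Ferr\'e Moragues--Koutsogiannis--Sun {\cite[Theorem 2.5]{DFKS}}]\label{thm:DFKS}
Let $p_0=0,p_1,\dots,p_n:\bZ^L\to\bZ^d$ be polynomials of degree at most $K$ with non-constant pairwise differences. Let $G_{ij}$ be the set of integer points in the rational span of the coefficients of the top degree monomials of $p_i-p_j$. There is $D=D(d,n,L,K)$ with the following property. If $1\le i\le n$ and $\|f_i\|_\bfH=0$, where $\bfH$ contains $D$ copies of $G_{ij}$ for each $j\ne i$, then the averages of $\prod_{j=1}^nT^{p_j(t)}f_j$ along any F\o lner sequence tend to $0$ in $L^2$.
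\end{thm}

We argue by induction on the invariance of the functions. Fix subgroups $W_0,\dots,W_m\le V$, and call $(f_0,\dots,f_m)$ \emph{admissible} if each $f_i$ is $W_i$-invariant. We use two pieces of terminology, both quantified over \emph{all} systems and all admissible tuples.
\begin{itemize}
\item A list $\bfH$ \emph{controls} $j$ if $\|f_j\|_\bfH=0$ implies $A=0$.
\item For $i\ne j$, we write $(i,\bfH)\to(j,\bfH')$ if $A=0$ whenever $f_i$ is $\cZ_\bfH$-measurable and $\|f_j\|_{\bfH'}=0$.
\end{itemize}
The first lemma is the dual--difference interchange of Peluse and Prendiville \cite{PP}, phrased in terms of joinings.

\begin{lemma}\label{lem:interchange}
If $(i,\bfH)\to(j,\bfH')$, then $(i,(G,\bfH))\to(j,(G,\bfH'))$ for every subgroup $G\le V$.
\end{lemma}

\begin{proof}
Suppose that $f_i$ is $\cZ_{(G,\bfH)}$-measurable and $A\ne0$. We must show that $\|f_j\|_{(G,\bfH')}>0$. Put
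\[
F_t=\prod_{l\ne i}T^{P_l(t)-P_i(t)}f_l,\qquad F=\bE_tF_t,\qquad F'=\bE(F\mid\cI(W_i)).
\]
Then $\int f_iF'\,d\mu=A\ne0$, so $\|F'\|_{(G,\bfH)}>0$ by (S2). Let $Y=X\times_GX$. Its measure is $\nu=\int\mu_\omega\times\mu_\omega\,d\omega$, where $\mu=\int\mu_\omega\,d\omega$ is the disintegration over $\cI(G)$. The function $U=\bE(F'\otimes F'\mid\cZ_\bfH(Y))$ is non-zero, bounded and $W_i$-invariant. Since $F'(y)U(x,y)$ is $W_i$-invariant, the mean ergodic theorem gives
\[
0<\int F'(x)F'(y)U(x,y)\,d\nu=\int F(x)F'(y)U(x,y)\,d\nu=\bE_t\int F_t(x)F'(y)U(x,y)\,d\nu .
\]
Applying the Cauchy--Schwarz inequality in $(t,\omega,y)$ to remove $F'(y)$, we obtain
\begin{equation}\label{eq:CS}
\bE_t\int F_t(x)F_t(x')U'(x,x')\,d\nu>0,\qquad\text{where } U'(x,x')=\int U(x,y)U(x',y)\,d\mu_\omega(y).
\end{equation}
On the system $(X^3,\int\mu_\omega^3\,d\omega)$, the function $U(x,y)U(x',y)$ is $W_i$-invariant, and it is $\cZ_\bfH$-measurable by (S3). Its conditional expectation onto the coordinates $(x,x')$ is $U'$, which therefore has the same two properties on $Y$.

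The average in \eqref{eq:CS} is the value of $A$, on the system $Y$, at the admissible tuple with $U'$ in position $i$ and $f_l\otimes f_l$ in each position $l\ne i$. The hypothesis now gives $\|f_j\otimes f_j\|_{\bfH'}>0$, as required.
\end{proof}

We say that a subgroup $G$ \emph{enlarges} $W$ if $\rk(W+G)>\rk W$.

\begin{lemma}\label{lem:start}
Suppose that $W_i$ has the least rank among $W_0,\dots,W_m$, and that this rank is less than $d$. Then $i$ is controlled by a list of at most $r_0(d,m,L,K)$ subgroups, each of which enlarges $W_i$.
\end{lemma}

\begin{proof}
Suppose first that some $W_j$ enlarges $W_i$. As $f_j$ is $W_j$-invariant,
\[
|A|^2\le\|f_j\|_2^2\ \bE_t\Big\|\bE\Big(\prod_{l\ne j}T^{P_l(t)}f_l\ \Big|\ \cI(W_j)\Big)\Big\|_2^2 .
\]
The last average is the analogue of $A$ on $X\times_{W_j}X$ for the admissible functions $f_l\otimes f_l$, $l\ne j$. So if $\bfH$ controls $i$ once the index $j$ is deleted, then $(W_j,\bfH)$ controls $i$. Deleting such indices one at a time, we may assume that no $W_j$ enlarges $W_i$. If only the index $i$ remains, then $A=\int f_i\,d\mu$ and the list $(V)$ controls $i$.

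Otherwise, by minimality of the rank, all the $W_j$ span the same subspace $U\ne\bQ^d$, and so does their intersection $W$. Choose a complement $U'$ of $U$ and write $P_j=P_j'+P_j''$, with $P_j'$ valued in $U'$ and $P_j''$ valued in $U$. For a sufficiently divisible $e$ we have $P_j''(et+y)-P_j''(y)\in W$ for all $t,y\in\bZ^L$ and all $j$. Thus, on the residue class $y+e\bZ^L$, we may replace $P_j(et+y)$ by the integer valued polynomial
\[
\widetilde P_j(t)=P_j'(et+y)+P_j''(y).
\]
Since $P$ is separated, $P_j'-P_l'$ is non-constant for $j\ne l$. So the top degree coefficients of $\widetilde P_j-\widetilde P_l$ span a non-zero subspace of $U'$, which does not depend on $y$. Fix $j_0\ne i$ and apply Theorem~\ref{thm:DFKS} to the polynomials $\widetilde P_j-\widetilde P_{j_0}$ on each residue class. The resulting list controls $i$, and each of its members enlarges $W_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:char}]
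We prove by induction on $e$ that there is $s_e$, depending only on $e,d,m,L,K$, such that $V^{s_e}$ controls every index whenever $\sum_j(d-\rk W_j)\le e$. The proposition is the case in which every $W_j$ is trivial.

Suppose first that all the $W_l$, except possibly one group $W_i$, have finite index. This covers $e=0$. Put $W=\bigcap_{l\ne i}W_l$. If $\|f_j\|_{V^2}=0$, then $\bE(f_j\mid\cI(W))=0$ by (S4). For $j\ne i$ this means that $f_j=0$. For $j=i$ it means that each integral in the definition of $A$ vanishes. So $V^2$ controls every index.

Now suppose that at least two of the groups have infinite index, and let $s=s_{e-1}$.

\smallskip
\textbf{Claim:} If $(\bfH,G)$ controls $l$ and $G$ enlarges $W_l$, then $(\bfH,V^s)$ controls every $j\ne l$. Here $\bfH$ may be empty.

\smallskip
A $W_l$-invariant function that is $\cZ_{(G)}$-measurable is $(W_l+G)$-invariant. Hence $(l,(G))\to(j,V^s)$ by the induction hypothesis. Repeated use of Lemma~\ref{lem:interchange} gives $(l,(\bfH,G))\to(j,(\bfH,V^s))$. Since $(\bfH,G)$ controls $l$, we may replace $f_l$ by $\bE(f_l\mid\cZ_{(\bfH,G)})$ without changing $A$ or losing admissibility. The claim follows.

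Let $i$ be as in Lemma~\ref{lem:start}, and choose $l\ne i$ such that $W_l$ has infinite index. Suppose that $(\bfH,G)$ controls $i$ and $G$ enlarges $W_i$. By the claim, $(\bfH,V^s)$ controls $l$. Since $V$ enlarges $W_l$, a second use of the claim shows that $(\bfH,V^{2s-1})$ controls $i$. In this way we replace, one by one, all the groups supplied by Lemma~\ref{lem:start}. By (S1), it follows that $V^{2sr_0}$ controls $i$. A last use of the claim, with $G=V$, shows that $V^{2sr_0+s}$ controls every index.
\end{proof}

\section{Polynomial configurations on nilmanifolds}\label{sec:nil}

Let $N$ be a connected and simply connected nilpotent Lie group, with Lie algebra $\fn$ and a lattice $\Lambda$. We recall some standard facts \cite{Lei05a,GT}. The rational span $\fn_\bQ$ of $\log\Lambda$ is a rational form of $\fn$, and $\log\Lambda$ contains a full lattice of $\fn_\bQ$. A connected subgroup is \emph{rational} if its Lie algebra is, and it then meets $\Lambda$ in a lattice. Conjugating $\Lambda$ by an element of $\exp\fn_\bQ$ does not change the rational form. A \emph{horizontal character} is a continuous homomorphism $N\to\bR/\bZ$ that is trivial on $\Lambda$. Its differential is a rational linear form vanishing on $[\fn,\fn]$.

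We call $a:\bZ^n\to N$ \emph{polynomial} if $\log a$ is a polynomial with real coefficients, and we let $\deg a=\deg\log a$. For continuous $\psi$, the averages of $\psi(a(\cdot)\Lambda)$ converge along every F\o lner sequence, to a limit that does not depend on the sequence \cite{Lei05b}. The next statement is obtained from \cite[Theorem 8.6]{GT} (see also its erratum) by letting the side of the cube tend to infinity.

\begin{thm}[Green--Tao]\label{thm:GT}
Let $f\in C(N/\Lambda)$, $\epsilon>0$ and $n,D\ge1$. There is a finite set of non-trivial horizontal characters with the following property. If $\Psi:\bZ^n\to N$ is a polynomial of degree at most $D$, then either $\chi\circ\Psi$ is constant for some $\chi$ in this set, or
\[
\Big|\bE_z f(\Psi(z)\Lambda)-\int_{N/\Lambda}f\Big|\le\epsilon .
\]
\end{thm}

Our aim is the following case of the main theorem, for which separation is not needed.

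\begin{prop}\label{prop:nil}
For $m,s\ge1$ and $\delta>0$ there is $c_2=c_2(\delta,m,s)>0$ with the following property. Let $N$ have step at most $s$, let $a:\bZ^d\to N$ be a polynomial with $a(0)=1$, and let $\psi:N/\Lambda\to[0,1]$ be continuous. Suppose that $u(x)=\psi(a(x)\Lambda)$ has mean at least $\delta$. Then for all $L,K$ there exist $k\ge1$ and a finite set $\cQ$ of balanced tuples such that
\begin{equation}\label{eq:nil}
\bE_{(x,t)}\prod_{i=0}^mu(x+P_i(t))\ge c_2
\end{equation}
for every polynomial $P:\bZ^L\to(k\bZ^d)^{m+1}$ of degree at most $K$ that is not obstructed by a member of $\cQ$.
\end{prop}

We begin with a factorization. It is in the spirit of the strongly irrational sequences of Altman \cite{Alt}, but it is exact and is carried out in exponential coordinates.

\begin{lemma}\label{lem:factor}
Every polynomial $a:\bZ^d\to N$ with $a(0)=1$ can be written as $a=g\rho$, with
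\[
\log g=\sum_{l=1}^r\alpha_lp_l .
\]
Here $1,\alpha_1,\dots,\alpha_r\in\bR$ are linearly independent over $\bQ$, and $p_1,\dots,p_r$ and $\log\rho$ are polynomials with coefficients in $\fn_\bQ$ that vanish at $0$.
\end{lemma}

\begin{proof}
Write $\bR=\bQ\oplus\bR'$ as a rational vector space. Let $N_j$ be the terms of the lower central series, which are rational. We construct polynomials $g$ and $\rho$ with $g(0)=\rho(0)=1$ such that $\log g$ has coefficients in $\fn_\bQ\otimes_\bQ\bR'$, $\log\rho$ has coefficients in $\fn_\bQ$, and $g^{-1}a\rho^{-1}$ takes values in $N_j$. For $j=1$ take $g=\rho=1$.

Given such $g$ and $\rho$, write $\log(g^{-1}a\rho^{-1})=p'+p''$. Here $p'$ and $p''$ take values in the Lie algebra of $N_j$, vanish at $0$, and have coefficients in $\fn_\bQ\otimes_\bQ\bR'$ and $\fn_\bQ$ respectively. Add $p'$ to $\log g$ and $p''$ to $\log\rho$. Since $N_j$ is central modulo $N_{j+1}$, the new $g^{-1}a\rho^{-1}$ takes values in $N_{j+1}$.

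After finitely many steps we have $a=g\rho$. The coefficients of $\log g$ involve only a finite dimensional subspace of $\bR'$, and we let $\alpha_1,\dots,\alpha_r$ be a basis of it.
\end{proof}

Positivity will come from an averaging argument of Varnavides type. We use Leibman's multiple recurrence theorem \cite{Lei98}: if measure preserving transformations $h_0,\dots,h_m$ generate a nilpotent group and $E$ has positive measure, then $\bigcap_ih_i^{-n}E$ has positive measure for some $n\ge1$.

\begin{lemma}\label{lem:positive}
For $m,s\ge1$ and $\delta>0$ there is $c_1=c_1(\delta,m,s)>0$ with the following property. Let $N$ have step at most $s$, and let $H\le N^{m+1}$ be a connected rational subgroup containing the diagonal. Put $Y=H/(H\cap\Lambda^{m+1})\subset(N/\Lambda)^{m+1}$. If $\psi:N/\Lambda\to[0,1]$ is continuous and $\int\psi\ge\delta$, then
\[
\int_Y\psi\otimes\dots\otimes\psi\ge c_1,
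\]
where both integrals are taken with respect to Haar probability measure.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the free $s$-step nilpotent group on $m+1$ generators. The invariant probability measures on $\{0,1\}^{\mathcal F}$ that give mass at least $\delta/2$ to the cylinder $\{\omega:\omega_1=1\}$ form a compact set. The measures of finite intersections of cylinders are continuous functions on this set. So Leibman's theorem provides $M$ and $c_0>0$, depending only on $\delta,m,s$, such that
\begin{equation}\label{eq:uniform}
\sum_{n=1}^M\lambda\Big(\bigcap_{i=0}^mh_i^{-n}E\Big)\ge c_0
\end{equation}
whenever $h_0,\dots,h_m$ preserve a probability measure $\lambda$, generate a group of step at most $s$, and $\lambda(E)\ge\delta/2$.

Let $\lambda$ be Haar measure on $N/\Lambda$ and let $E=\{\psi\ge\delta/2\}$, so that $\lambda(E)\ge\delta/2$. As $H$ is connected, we can choose $h=(h_0,\dots,h_m)\in H$ such that every positive power of $h$ acts uniquely ergodically on $Y$. It suffices that $\chi(h)$ be irrational for every non-trivial horizontal character $\chi$ of $Y$. Applying \eqref{eq:uniform} to $h_0^j,\dots,h_m^j$ gives
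\[
\sum_{n=1}^M\int\prod_{i=0}^m\psi(h_i^{nj}x)\,d\lambda(x)\ge(\delta/2)^{m+1}c_0\qquad\text{for all }j\ge1 .
\]
Every point $(x,\dots,x)$ lies in $Y$. Hence, on averaging over $j$, each of the $M$ terms converges to $\int_Y\psi\otimes\dots\otimes\psi$. We may take $c_1=(\delta/2)^{m+1}c_0/M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nil}]
Put $c_2=\frac{\delta}{4}c_1(\delta/2,m,s)$, and write $a=g\rho$ as in Lemma~\ref{lem:factor}.

\smallskip
\emph{Step 1: the choice of $k$.} The logarithm of $\rho(x)^{-1}\rho(x+v)$ is a rational polynomial in $(x,v)$ that vanishes when $v=0$. So there is $k\ge1$ such that $\rho(x+v)\Lambda=\rho(x)\Lambda$ for all $x\in\bZ^d$ and $v\in k\bZ^d$.

Let $\fn_0$ be the rational subalgebra generated by the values of $p_1,\dots,p_r$, and let $N_0=\exp\fn_0$. For $y\in\{0,\dots,k-1\}^d$ put
\[
\Lambda_y=N_0\cap\rho(y)\Lambda\rho(y)^{-1},\qquad\psi_y(h\Lambda_y)=\psi(h\rho(y)\Lambda)\quad(h\in N_0).
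\]
Then $\Lambda_y$ is a lattice in $N_0$, and
\begin{equation}\label{eq:coset}
u(x)=\psi_y(g(x)\Lambda_y)\qquad\text{for }x\in y+k\bZ^d.
\end{equation}

Suppose that no finite set $\cQ$ works for this $k$. There are only countably many balanced tuples. Hence there is a sequence of polynomials $P^{(n)}:\bZ^L\to(k\bZ^d)^{m+1}$ of degree at most $K$, all violating \eqref{eq:nil}, such that each balanced tuple obstructs only finitely many of them.

\smallskip
\emph{Step 2: identities along $P^{(n)}$ hold on the diagonal.} Let $Q_0,\dots,Q_m$ be any polynomials and put $S=\sum_iQ_i$. We claim that the following holds for all large $n$:
\begin{equation}\label{eq:star}
\text{if }\sum_iQ_i\big(x+P_i^{(n)}(t)\big)\text{ is a constant }\kappa_n,\text{ then }S\text{ is identically }\kappa_n.
\end{equation}
If $S$ is constant, then $(Q_0-S,Q_1,\dots,Q_m)$ is balanced, and it obstructs every $P^{(n)}$ for which \eqref{eq:star} fails. If $S$ is not constant, choose a partial derivative $\partial^\beta$ of positive order such that $\partial^\beta S$ is a non-zero constant. Differentiating in $x$ shows that the balanced tuple $(\partial^\beta Q_0-\partial^\beta S,\partial^\beta Q_1,\dots,\partial^\beta Q_m)$ obstructs every $P^{(n)}$ for which \eqref{eq:star} fails. In both cases there are only finitely many such $n$.

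\smallskip
\emph{Step 3: the limiting group.} Define
\[
\theta_{n,l}(x,t)=\big(p_l(x+P_i^{(n)}(t))\big)_{i=0}^m\in\fn_0^{m+1},\qquad\Psi_n(x,t)=\big(g(x+P_i^{(n)}(t))\big)_{i=0}^m .
\]
Then $\log\Psi_n=\sum_l\alpha_l\theta_{n,l}$, and the degrees of the $\Psi_n$ are bounded. Among the rational subalgebras of $\fn_0^{m+1}$ that contain all values of $\theta_{n,1},\dots,\theta_{n,r}$ for infinitely many $n$, let $\fh$ have the least dimension. Discard the other $n$ and put $H=\exp\fh$. Each $\Psi_n$ now takes values in $H$.

Let $\eta=(\eta_0,\dots,\eta_m)$ be a rational linear form on $\fn_0^{m+1}$. Suppose that, for infinitely many $n$, all of $\eta\circ\theta_{n,1},\dots,\eta\circ\theta_{n,r}$ are constant. Apply \eqref{eq:star} to $Q_i=\eta_i\circ p_l$ and recall that $p_l(0)=0$. We find that, for infinitely many $n$,
\begin{equation}\label{eq:vanish}
\eta\circ\theta_{n,l}=0\quad\text{and}\quad\eta(p_l(x),\dots,p_l(x))=0\qquad\text{for all }l\text{ and }x.
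\end{equation}
This has two consequences.

First, \eqref{eq:vanish} applies to every rational form that vanishes on $\fh$. So $\fh$ contains all the vectors $(p_l(x),\dots,p_l(x))$, and therefore $H$ contains the diagonal of $N_0^{m+1}$.

Second, fix $y$ and let $\chi$ be a non-trivial horizontal character of $Y_y=H/(H\cap\Lambda_y^{m+1})$. Extend its differential to a rational form $\eta$ on $\fn_0^{m+1}$. If $\chi(\Psi_n(y+kx,t))$ is constant, then the non-constant coefficients of $\sum_l\alpha_l\,\eta(\theta_{n,l}(y+kx,t))$ are rational. Since $1,\alpha_1,\dots,\alpha_r$ are linearly independent over $\bQ$, every $\eta\circ\theta_{n,l}$ is then constant. If this happened for infinitely many $n$, then by \eqref{eq:vanish} the proper rational subalgebra $\fh\cap\ker\eta$ would contradict the minimality of $\fh$. So each $\chi$ is non-constant along $\Psi_n(y+kx,t)$ for all large $n$. Theorem~\ref{thm:GT} now gives
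\begin{equation}\label{eq:equi}
\lim_{n\to\infty}\bE_{(x,t)}f\big(\Psi_n(y+kx,t)\Lambda_y^{m+1}\big)=\int_{Y_y}f\qquad\text{for all }f\in C(Y_y).
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Let $\delta_y$ be the mean of $u$ on $y+k\bZ^d$. As $H$ contains the diagonal, each coordinate projection sends the Haar measure of $Y_y$ to that of $N_0/\Lambda_y$. Applying \eqref{eq:coset} and \eqref{eq:equi} to the function $\psi_y$ of the first coordinate gives $\int\psi_y=\delta_y$. The average of the $\delta_y$ is at least $\delta$, so $\delta_y\ge\delta/2$ for a proportion at least $\delta/2$ of the classes $y$. By \eqref{eq:coset}, \eqref{eq:equi} and Lemma~\ref{lem:positive},
\[
\lim_{n\to\infty}\bE_{(x,t)}\prod_{i=0}^mu\big(x+P_i^{(n)}(t)\big)=\frac1{k^d}\sum_y\int_{Y_y}\psi_y\otimes\dots\otimes\psi_y\ge2c_2 .
\]
This contradicts the choice of the $P^{(n)}$.
\end{proof}

\section{Proof of the recurrence theorem}

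We use two structural results. The first is the Host--Kra structure theorem \cite{HK}, proved for $\bZ^d$ in \cite{Gri}: in an ergodic system, the factor $\cZ_{V^s}$ is an inverse limit of ergodic nilsystems of step at most $s$. Such nilsystems are uniquely ergodic.

The second is the usual reduction to connected groups \cite[\S1.11]{Lei05a}, which does not increase the step. Let $\varphi$ be a continuous $[0,1]$-valued function on a nilsystem of step at most $s$, and let $z$ be a point of that system. Then $\varphi(T^xz)=\psi(a(x)\Lambda)$ for some $N$, $\Lambda$, $a$ and $\psi$ as in Proposition~\ref{prop:nil}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that the system is ergodic. Take $s$ from Proposition~\ref{prop:char}, and put
\[
c_2=c_2(\delta/2,m,s),\qquad f=\bE(1_B\mid\cZ_{V^s}).
\]
Choose a continuous function $\varphi$ with values in $[0,1]$, on a nilsystem factor of step at most $s$, such that
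\[
\|f-\varphi\|_1\le\min\Big(\frac\delta2,\frac{c_2}{2(m+1)}\Big).
\]
For every separated $P$ of degree at most $K$, Proposition~\ref{prop:char} gives
\[
A(1_B,\dots,1_B)=A(f,\dots,f)\ge A(\varphi,\dots,\varphi)-c_2/2 .
\]
Fix a point $z$ of the nilsystem and put $u(x)=\varphi(T^xz)$. By unique ergodicity, $u$ has mean at least $\delta/2$, and
\[
A(\varphi,\dots,\varphi)=\bE_t\,\bE_x\prod_iu(x+P_i(t))=\bE_{(x,t)}\prod_iu(x+P_i(t)).
\]
The second equality holds because the joint average has the same limit along every F\o lner sequence. Proposition~\ref{prop:nil} supplies $k$ and $\cQ$, which depend on $\varphi$ but not on $P$. This proves the ergodic case with the constant $c_3(\delta)=c_2/2$.

In general, let $\mu=\int\mu_\omega\,d\omega$ be the ergodic decomposition. The set $E=\{\omega:\mu_\omega(B)\ge\delta/2\}$ has measure at least $\delta/2$. Enumerate the balanced tuples and let $\cQ_n$ consist of the first $n$. Let $E_n$ be the set of $\omega\in E$ such that the conclusion of the theorem holds for $\mu_\omega$ with $k=n!$, $\cQ=\cQ_n$ and the constant $c_3(\delta/2)$. These sets are measurable, because there are only countably many $P$. They increase with $n$, and their union is almost all of $E$ by the ergodic case. Choose $n$ such that $E_n$ has measure at least $\delta/4$. By dominated convergence, the theorem holds for $\mu$ with $k=n!$, $\cQ=\cQ_n$ and $c=\frac\delta4c_3(\delta/2)$.
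\end{proof}

\section{Proofs of the combinatorial theorems}

Furstenberg's correspondence principle \cite{Fur} attaches to a dense set $B\subset\bZ^d$ a system and a set $\widetilde B$ of measure $d^*(B)$ such that
\[
d^*\Big(\bigcap_i(B-w_i)\Big)\ge\mu\Big(\bigcap_iT^{-w_i}\widetilde B\Big)\qquad\text{for all }w_0,\dots,w_m\in\bZ^d.
\]
Take $k$ and $\cQ$ from Theorem~\ref{thm:main} for $\widetilde B$. Then, for each $P$ covered by that theorem, $B$ contains a translate of $\{P_0(t),\dots,P_m(t)\}$ for a set of $t\in\bZ_{>0}^L$ of positive lower density.

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
Take $L,K$ from Lemma~\ref{lem:walk}, and then $k,\cQ$ from Theorem~\ref{thm:main}. Given $v$, the polynomial $P$ of Lemma~\ref{lem:walk} has the same Zariski closure as $\Gamma v$. It is therefore separated and not obstructed by a member of $\cQ$. Since $P(t)\in\Gamma v$ for all $t\in\bZ_{>0}^L$, the theorem follows.
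\end{proof}

Now let $\Gamma\le\GL_d(\bZ)$, $d\ge2$, be generated by unipotents and irreducible on $\bQ^d$. Groups generated by unipotents have connected Zariski closure. So, by dimension, finitely many of the generators $u_j$ generate a Zariski dense subgroup of $\Gamma$. Applying Theorem~\ref{thm:nonlinear} to the walks $u_j^{\pm n}$, we see that its conclusion holds for $\Gamma$.

Moreover, $\Gamma v$ is separated as soon as $v_0,\dots,v_m$ are distinct. Indeed, for $w\ne0$ the differences of the points of $\Gamma w$ span a $\Gamma$-invariant subspace of $\bQ^d$. This subspace is non-zero because $\Gamma$ cannot fix $w$, and so it is all of $\bQ^d$.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Assume (2). Given $B$, take $k$ and $\cQ$ from Theorem~\ref{thm:nonlinear}. By Lemma~\ref{lem:inv}(2), each member of $\cQ$ obstructs $\Gamma(nv)$ for only finitely many $n$. Replacing $k$ by a multiple that exceeds all of these $n$ gives (1).

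Conversely, suppose that $Q_0,\dots,Q_m$ satisfy the identities in (2), and let $a$ be their degree. Then $a\ge1$. By invariance and homogeneity,
\[
\sum_iQ_i(b+n\gamma v_i)=n^a\qquad\text{for all }b\in\bZ^d,\ \gamma\in\Gamma,\ n\ge1.
\]
Fix an irrational $\alpha$. The set $B$ of Lemma~\ref{lem:avoid} contains no $\Gamma$-copy of $nF$ if $\|\alpha n^a\|_{\bR/\bZ}\ge1/4$. By Weyl's theorem, every $k$ has such a positive multiple $n$. So (1) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
A balanced tuple of constants obstructs nothing. So if (2) holds, then no orbit $\Gamma v$ is obstructed, by Lemma~\ref{lem:inv}(1). Now (1) follows from Theorem~\ref{thm:nonlinear}.

If (2) fails, take an invariant polynomial $Q$ that is homogeneous of degree $a\ge1$, and $w\in\bZ^d$ with $Q(w)\ne0$. Then
\begin{equation}\label{eq:diff}
\sum_{i=0}^a(-1)^{a-i}\binom aiQ(x+iw)=a!\,Q(w).
\end{equation}
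By Theorem~\ref{thm:class}, applied to $F=\{0,w,\dots,aw\}$, statement (1) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
(1) Let $\Gamma\le\SO(q)(\bZ)$ be the group of Lemma~\ref{lem:eichler}. By Theorem~\ref{thm:nonlinear} and Lemma~\ref{lem:inv}(1), it suffices to show that no balanced tuple $Q$ of invariants obstructs $\Gamma v$ when $F=\{v_0,\dots,v_m\}$ is spherical. Let $z$ be a centre for $F$. Each $Q_i$ is a polynomial in $q$, so
\[
\sum_iQ_i(v_i-z)=\sum_iQ_i(v_0-z)=0 .
\]
Thus $\sum_iQ_i(x+v_i)$ vanishes at $x=-z$ and cannot be a non-zero constant.

(2) Since $q$ is non-degenerate, $F$ is spherical exactly when $q$ agrees on $F$ with an affine function. If it does not, there are rationals $c_i$ with $\sum c_i=0$, $\sum c_iv_i=0$ and $\sum c_iq(v_i)=1$. Then $\sum_ic_iq(b+n\gamma v_i)=n^2$ for all $b\in\bR^d$ and $\gamma\in\operatorname{O}(q)(\bR)$. Apply Lemma~\ref{lem:avoid} to $Q_i=c_iq$, and use Weyl's theorem as before.
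\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AP}]
Let $k\ge1$ and $R=k^2a$ with $a\in\bZ$. For $\Phi=x-p(y)$, put $w(t)=(R+p(kt),kt)$. For $\Phi=xy-p(z)$, we use the two walks from \cite[Section 5]{BF} and define $w(t_1,t_2)=(x,y,z)$ by
\[
y=ka+\frac{p(k^2t_1)}k,\qquad z=k^2t_1+kt_2y,\qquad x=k+\frac{p(z)-p(k^2t_1)}{y}.
\]
In both cases $w$ is a polynomial map with coefficients in $k\bZ$, its degree is bounded in terms of $D$, and $\Phi(w)=R$. Its image is Zariski dense in the hypersurface $\Phi=R$, which is irreducible of degree $D$. For the second polynomial, this holds because $(t_1,t_2)\mapsto(y,z)$ is dominant. So no non-zero polynomial of degree at most $D-1$ vanishes on the image of $w$.

It follows that $P=(0,w,\dots,(D-1)w)$ is separated, and by Lemma~\ref{lem:AP} it is not obstructed. Take $k$ from Theorem~\ref{thm:main}. The parameters with $w(t)=0$ have density zero, so the first assertion holds for all $R\in k^2\bZ$.

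For the second assertion, let $\Phi_1,\dots,\Phi_D$ be the homogeneous parts of $\Phi$, and put
\[
Q_i=\sum_{j=1}^D\frac{(-1)^{j-i}}{j!}\binom ji\Phi_j\qquad(0\le i\le D).
\]
This tuple is balanced, and $\sum_iQ_i(b+iw)=\Phi(w)$ by \eqref{eq:diff}. So in the set of Lemma~\ref{lem:avoid}, every progression with $D+1$ terms satisfies $\|\alpha\Phi(w)\|_{\bR/\bZ}<1/4$. This excludes some value of $\Phi(w)$ in every $k\bZ$.
\end{proof}

\begin{remark}\label{rem:BF}
To recover the twisted patterns theorems of \cite{BF}, let $v_1,\dots,v_m\in k\bZ^d$ have hyperplane-fleeing orbits. Put $P_0=0$, and let $P_i$ parametrize $\Gamma v_i$ as in Lemma~\ref{lem:walk}, using a separate set of variables for each $i$. Then $P$ is separated. If $Q$ is balanced and $\sum_iQ_i(x+P_i)$ is constant, then each $Q_i$ with $i\ge1$ is invariant under a spanning set of translations. So all the $Q_i$ are constant, and $Q$ does not obstruct $P$. Hence Theorem~\ref{thm:main} applies.
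\end{remark}

\begin{remark}\label{rem:BLL}
Suppose that $P$ is \emph{intersective}, meaning that it takes a value in $(k\bZ^d)^{m+1}$ for every $k$. If $Q$ is balanced and has integer coefficients, then any constant value of $\sum_iQ_i(x+P_i(t))$ is divisible by every $k$. So $P$ is not obstructed. Restricting $P$ to a suitable coset of a finite index subgroup of $\bZ^L$, we see from Theorem~\ref{thm:main} that multiple recurrence holds along every separated intersective $P$. For $d=1$, an intersective family of distinct polynomials is automatically separated, and this is the theorem of \cite{BLL}.
\end{remark}

\appendix

\section{Two algebraic lemmas}

\begin{lemma}\label{lem:eichler}
Let $q$ be as in Theorem~\ref{thm:sphere}. Then $\SO(q)(\bZ)$ has a subgroup $\Gamma$ that is generated by unipotents, is irreducible on $\bQ^d$, and has $\bQ[q]$ as its ring of invariants.
\end{lemma}

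\begin{proof}
Let $\beta(x,y)=q(x+y)-q(x)-q(y)$. Identify $\bigwedge^2\bQ^d$ with $\mathfrak{so}(q)$ by
\[
(e\wedge u)x=\beta(x,e)u-\beta(x,u)e.
\]
Choose isotropic integer vectors $e,f$ with $\beta(e,f)\ne0$. Their orthogonal complement $U$ is non-zero and non-degenerate. For integral $u\in U$, the Eichler transformation
\[
\exp(e\wedge u):x\mapsto x+\beta(x,e)u-\beta(x,u)e-q(u)\beta(x,e)e
\]
is a unipotent element of $\SO(q)(\bZ)$, and so is $\exp(f\wedge u)$. Let $\Gamma$ be the group generated by all these elements.

The Lie algebra of the Zariski closure of $\Gamma$ contains $e\wedge U$ and $f\wedge U$. For $u,u'\in U$ we have
\[
[e\wedge u,f\wedge u']=\pm\beta(e,f)\,u\wedge u'\pm\beta(u,u')\,e\wedge f.
\]
Taking $u=u'$ with $q(u)\ne0$ shows that this Lie algebra contains $e\wedge f$, and then it also contains $\bigwedge^2U$. So $\Gamma$ is Zariski dense in $\SO(q)$. For $d\ge3$, the standard representation of $\SO(q)$ is absolutely irreducible and its invariants are the polynomials in $q$.
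\end{proof}

\begin{lemma}\label{lem:AP}
Suppose that no non-zero polynomial of degree at most $m$ vanishes on $S\subset\bZ^d$. Then the set $\{(0,w,\dots,mw):w\in S\}$ is not obstructed.
\end{lemma}

\begin{proof}
Suppose that $Q$ obstructs this set, with constant $\kappa\ne0$. By Taylor's formula,
\[
R(x,w):=\sum_{i=0}^mQ_i(x+iw)-\kappa=\sum_{j\ge0}\frac{(w\cdot\nabla)^jU_j(x)}{j!},
\]
where $U_0=-\kappa$ and $U_j=\sum_ii^jQ_i$ for $j\ge1$. Let $e=\max_{0\le j\le m}(\deg U_j-j)$, and note that $e\ge0$. For $j>m$, the polynomial $U_j$ is a linear combination of $U_1,\dots,U_m$, so $\deg U_j-j<e$.

Hence the part of $R$ that is homogeneous of degree $e$ in $x$ comes only from the terms with $j\le m$. These terms are homogeneous of distinct degrees in $w$, and any $j$ attaining the maximum contributes a non-zero term. So some coefficient of $R$, viewed as a polynomial in $x$, is a non-zero polynomial in $w$ of degree at most $m$. This coefficient vanishes on $S$, which is a contradiction.
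\end{proof}

\end{document}
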